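\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[bookmarks=false, colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\Wedge}{\textstyle\bigwedge}
\newcommand{\lexp}[2]{{\vphantom{#2}}^{#1}{#2}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\q}{\mathbf{q}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Quantum Drinfeld Hecke algebras without resolutions]
{Quantum Drinfeld Hecke algebras\\ and deformations, without resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E40, 16S35, 16S80}

\begin{abstract}
Naidu and Witherspoon characterized quantum Drinfeld Hecke algebras among the
deformations of a skew group algebra, and showed that every constant Hochschild
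2-cocycle produces one. We give short, self-contained proofs of both results.
The first follows from the invertibility of a unipotent map, and the second from
averaging over a symmetric group. No resolutions, Gr\"obner bases, or earlier
Poincar\'e-Birkhoff-Witt theorems are used.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex vector space $V$ with basis $v_1,\ldots,v_n$, and scalars
$\q=(q_{ij})$ with $q_{ii}=1=q_{ij}q_{ji}$. The {\bf quantum symmetric algebra}
$S_\q(V)$ is the quotient of the tensor algebra $T(V)$ by the relations
$$
  r_{ij}:=v_iv_j-q_{ij}v_jv_i \qquad (1\leq i,j\leq n).
$$
Suppose that a finite group $G$ acts linearly on $V$ and preserves the span of the
$r_{ij}$, so that it acts on $S_\q(V)$. Given a bilinear map
$\kappa:V\times V\to\CC G$ whose values $\kappa_{ij}:=\kappa(v_i,v_j)$ satisfy
$\kappa_{ij}=-q_{ij}\kappa_{ji}$, put
$$
  \mH_{\q,\kappa,t}:=(T(V)\rtimes G)[t]\,/\,(r_{ij}-t\kappa_{ij}\mid 1\leq i,j\leq n),
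$$
and filter this algebra by the length of words in the $v_i$. It is a
{\bf quantum Drinfeld Hecke algebra over $\CC[t]$} when
$\gr\mH_{\q,\kappa,t}\cong (S_\q(V)\rtimes G)[t]$. Likewise, its specialization
$\mH_{\q,\kappa}$ at $t=1$ is a {\bf quantum Drinfeld Hecke algebra} when
$\gr\mH_{\q,\kappa}\cong S_\q(V)\rtimes G$. Symplectic reflection algebras \cite{EG}
and braided Cherednik algebras \cite{BB} are examples.

This note simplifies the proofs of the three principal theorems of Naidu and
Witherspoon \cite{NW}. The first is \cite[Theorem~2.2]{NW}. In it, $\mu_i$ denotes
the coefficient of $t^i$ in a deformed product.

\medskip
\noindent
{\bf Theorem \ref{main}.} \textit{Up to isomorphism, a $\CC[t]$-algebra is a quantum
Drinfeld Hecke algebra over $\CC[t]$ if and only if it is a deformation of
$S_\q(V)\rtimes G$ over $\CC[t]$ in which each $\mu_i$ has degree $-2i$.}
\medskip

The proof in \cite{NW}, modeled on \cite{Wi}, uses one induction for the degrees of
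the $\mu_i$, another for the surjectivity of a comparison map, and a dimension count
for its kernel. Shepler and Witherspoon \cite[Section~3]{SW} recently treated
general twisted tensor products, using ideals of leading terms and two inductions on
filtered degree. Here the degrees come from grading the parameter $t$, as in
Braverman and Gaitsgory \cite{BG}. We then compose the comparison map with the
ordered monomial map, which Naidu \cite{N} also uses. The composite is unipotent,
so no image or kernel has to be computed.

The other two theorems construct deformations from {\bf constant} Hochschild
2-cocycles, meaning those of degree $-2$. In \cite{NW} they carry the hypothesis that
$G$ acts on the quantum exterior algebra. Our proofs make no use of it.

\medskip
\noindent
{\bf Theorem \ref{constant}.} \textit{Let $\mu$ be a constant Hochschild 2-cocycle on
$S_\q(V)\rtimes G$, and set $\kappa_{ij}=\mu(v_i\ot v_j)-q_{ij}\mu(v_j\ot v_i)$. Then
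$\mH_{\q,\kappa,t}$ is a quantum Drinfeld Hecke algebra over $\CC[t]$, and
$\mH_{\q,\kappa}$ is a quantum Drinfeld Hecke algebra.}

\medskip
\noindent
{\bf Theorem \ref{lifts}.} \textit{For every constant Hochschild 2-cocycle $\mu$ on
$S_\q(V)\rtimes G$, there is a deformation over $\CC[t]$ in which $\mu_1=\mu$ and
each $\mu_i$ has degree $-2i$.}
\medskip

Naidu and Witherspoon transfer $\mu$ to the quantum Koszul resolution and verify, by a
calculation with quantum minors, a criterion that Levandovskyy and Shepler \cite{LS}
obtained from Gr\"obner bases. Naidu \cite{N} derives that criterion from the Diamond
Lemma. An alternative route is the deformation theory of Koszul algebras
\cite{BG,EG,SW}, which again requires resolutions. We need neither route. The
first-order deformation defined by $\mu$ shows that $t$ kills nothing in degrees $0$
and $1$. This makes the defining relations, read as operators on words of length $d$,
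into an action of the symmetric group $S_d$. Averaging then shows that $t$ kills
nothing at all.

The ingredients have precedents. Transpositions corrected by lower order terms go back
to the proof of the Poincar\'e-Birkhoff-Witt (PBW) theorem for Lie algebras by Witt
\cite{Witt} and Lazard; see Lakos \cite{La} for an account and Eastwood \cite{E} for
a geometric version. Bar-Natan \cite{BN} averages such corrections in his PBW
theorem for diagrams. Cassidy and Shelton \cite{CS} express the PBW property as
regularity of a homogenizing variable, and reduce it to low degrees by homological
means. Our contribution is to combine these ideas so that the cocycle can be used
directly, without translating it into conditions on $\kappa$.

Throughout, vector spaces and tensor products are over $\CC$.

\vspace{0.1in}

\noindent {\bf Organization.} Section~\ref{deformations} contains the whole proof of
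Theorem~\ref{main}. The symmetric group action is constructed in
Section~\ref{action}, and Theorems~\ref{constant} and~\ref{lifts} are deduced in
Section~\ref{cocycles}.

\section{Quantum Drinfeld Hecke algebras and graded deformations}\label{deformations}

If $G$ acts on an algebra $A$, the {\bf skew group algebra} $A\rtimes G$ is
$A\ot\CC G$ with product $(ag)(bh)=a(\lexp{g}{b})gh$. Write
$$
  F:=T(V)\rtimes G,\qquad R:=S_\q(V)\rtimes G,\qquad \mH:=\mH_{\q,\kappa,t}.
$$
Since $S_\q(V)$ is an iterated skew polynomial ring, $R$ is noetherian and the
{\bf ordered monomials} $v_1^{a_1}\cdots v_n^{a_n}g$ form a basis of it. A
{\bf deformation of $R$ over $\CC[t]$} is the module $R[t]$ with an associative
$\CC[t]$-bilinear product of the form
$$
  x*y=xy+\mu_1(x\ot y)t+\mu_2(x\ot y)t^2+\cdots\qquad (x,y\in R).
$$

From now on, degrees refer to the grading
$$
  \deg g=0,\qquad \deg v_i=1,\qquad \deg t=2,
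$$
and $F_d$, $R_d$, and so on denote homogeneous components. To say that
$\deg\mu_i=-2i$ for all $i$ is then to say that the product $*$ is graded. The algebra
$\mH$ is graded too, because its relations are homogeneous, and $\mH/t\mH=R$. Let
$$
  \sigma:R[t]\longrightarrow\mH
$$
be the $\CC[t]$-linear map sending each ordered monomial to the same product in $\mH$.
It preserves degrees and is the identity modulo $t$. Our first lemma restates the
definition of a quantum Drinfeld Hecke algebra in terms of $\sigma$.

\begin{lemma}\label{basis}
The map $\sigma$ is surjective. It is injective if and only if $\mH$ is a quantum
Drinfeld Hecke algebra over $\CC[t]$.
\end{lemma}

\begin{proof}
The relations reorder any word, up to a scalar and shorter words, so $\sigma$ maps
$\bigoplus_{e\leq d}R_e[t]$ onto the $d$th filtered piece of $\mH$. Thus $\sigma$ is
surjective, and it is injective exactly when the canonical surjection
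$R[t]\to\gr\mH$ is injective. This is equivalent to $\gr\mH\cong R[t]$, since a
surjective endomorphism of a noetherian ring is injective.
\end{proof}

In the next two lemmas, $B$ stands for either of the modules $R[t]$ and $R[t]/(t^2)$.
The second case will be used in Section~\ref{cocycles}.

\begin{lemma}\label{unipotent}
A degree-preserving $\CC[t]$-linear map $u:B\to B$ that is the identity modulo $t$ is
invertible.
\end{lemma}

\begin{proof}
The image of $(1-u)^m$ lies in $t^mB$, so $1-u$ is nilpotent in each degree.
\end{proof}

\begin{lemma}\label{comparison}
Let $x*y=xy+\mu_1(x\ot y)t+\cdots$ be a graded associative $\CC[t]$-bilinear product
on $B$, and define $\kappa$ by
\begin{equation}\label{kappa}
  \kappa_{ij}=\mu_1(v_i\ot v_j)-q_{ij}\mu_1(v_j\ot v_i).
\end{equation}
There is a homomorphism of graded $\CC[t]$-algebras $\phi:\mH\to(B,*)$ that is the
identity modulo~$t$.
\end{lemma}

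\begin{proof}
Note that $\kappa_{ij}\in R_0=\CC G$ and $\kappa_{ij}=-q_{ij}\kappa_{ji}$. A product of
degree at most $1$ cannot involve $t$, so $g*h=gh$ and $g*v=\lexp{g}{v}*g$ for
$g,h\in G$ and $v\in V$. In particular, left and right multiplication by $1$ are
idempotent. They are invertible by Lemma~\ref{unipotent}, so $1$ is the identity
element for $*$. In degree $2$ we have $v_i*v_j-q_{ij}v_j*v_i=t\kappa_{ij}$. Hence all
defining relations of $\mH$ hold in $B$, and we let $\phi$ fix each $v_i$ and each $g$.
Modulo $t$ it is an algebra endomorphism of $R$ fixing the generators.
\end{proof}

\begin{theorem}\label{main}
Up to isomorphism, a $\CC[t]$-algebra is a quantum Drinfeld Hecke algebra over
$\CC[t]$ if and only if it is a deformation of $S_\q(V)\rtimes G$ over $\CC[t]$ in
which each $\mu_i$ has degree $-2i$.
\end{theorem}

\begin{proof}
If $\mH$ is a quantum Drinfeld Hecke algebra over $\CC[t]$, then $\sigma$ is
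bijective. The product $x*y:=\sigma^{-1}(\sigma(x)\sigma(y))$ on $R[t]$ is graded and
reduces to that of $R$ modulo $t$, as required.

Conversely, let $*$ be a graded deformation, and take $\phi$ from
Lemma~\ref{comparison}. The composite
$$
  R[t]\xrightarrow{\ \sigma\ }\mH\xrightarrow{\ \phi\ }R[t]
$$
is invertible by Lemma~\ref{unipotent}. As $\sigma$ is surjective, both maps are
bijective. So $\mH$ is a quantum Drinfeld Hecke algebra over $\CC[t]$, and $\phi$
identifies it with the given deformation.
\end{proof}

In both directions, $\kappa$ and $\mu_1$ are related by \eqref{kappa}.

\section{A symmetric group action}\label{action}

The aim of this section is to show that degrees $0$ and $1$ decide whether $t$ is a
zero divisor in $\mH$. Of the Coxeter presentation of $S_d$ we need only the following
consequence, whose standard proof we recall.

\begin{lemma}\label{finite}
A group $\Gamma$ is finite if it has generators $s_1,\ldots,s_{d-1}$ satisfying
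$$
  s_p^2=1,\qquad s_ps_m=s_ms_p\ \ (m\geq p+2),\qquad s_ps_{p+1}s_p=s_{p+1}s_ps_{p+1}.
$$
\end{lemma}

\begin{proof}
By induction, $\Gamma'=\langle s_1,\ldots,s_{d-2}\rangle$ is finite. Let
$C_m=s_ms_{m+1}\cdots s_{d-1}\Gamma'$ for $1\leq m\leq d$, so that $C_d=\Gamma'$. By the
relations, left multiplication by $s_p$ exchanges $C_p$ with $C_{p+1}$ and fixes $C_m$
for $m\neq p,p+1$. These $d$ cosets therefore cover $\Gamma$.
\end{proof}

\begin{theorem}\label{low degree}
If $t$ annihilates no nonzero element of $\mH_0$ or $\mH_1$, then $\mH$ is a quantum
Drinfeld Hecke algebra over $\CC[t]$.
\end{theorem}

\begin{proof}
Let $P$ be the span of the elements $\rho_{ij}:=r_{ij}-t\kappa_{ij}$, and let $J$ be
the ideal of $F[t]$ that they generate, so that $\mH=F[t]/J$. Since $J$ begins in
degree $2$, the hypothesis reads
\begin{equation}\label{cancel}
  z\in F_0\oplus F_1,\quad tz\in J\qquad\Longrightarrow\qquad z=0.
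\end{equation}
The span of the $r_{ij}$ is $G$-stable, so $g\rho_{ij}g^{-1}$ differs from an element
of $P$ by $tz$ for some $z\in F_0$. By \eqref{cancel}, $z=0$. Thus $gP=Pg$ for all
$g\in G$, and
\begin{equation}\label{ideal}
  J=T(V)\,P\,F+tJ.
\end{equation}

Fix $d\geq 2$, and let $M$ be the degree $d$ component of $F[t]/tJ$. Then
$M=F_d\oplus N$, where $N$ consists of the classes of multiples of $t$, and the words
$v_{i_1}\cdots v_{i_d}g$ form a basis of $F_d$. For $1\leq p<d$, let $s_p$ be the
linear operator on $M$ that is the identity on $N$ and acts on a word with $v_iv_j$ in
positions $p,p+1$ by
$$
  s_p(a\,v_iv_j\,b):=a\,(q_{ij}v_jv_i+t\kappa_{ij})\,b.
$$
Equivalently, $(1-s_p)(a\,v_iv_j\,b)=a\,\rho_{ij}\,b$. By \eqref{ideal}, the image of
$J_d$ in $M$ is $\sum_p(1-s_p)M$.

These operators satisfy the relations of Lemma~\ref{finite}, as we now check on words.
\begin{itemize}
\item[(i)] We have $s_p^2=1$ because $q_{ij}q_{ji}=1$ and
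$\kappa_{ij}+q_{ij}\kappa_{ji}=0$.

\item[(ii)] Let $w=a\,v_iv_j\,c\,v_kv_l\,b$, with $v_i$ in position $p$ and $v_k$ in
position $m\geq p+2$. Since $1-s_p$ and $1-s_m$ vanish on $N$,
$$
  (1-s_p)(1-s_m)w=a\,\rho_{ij}\,c\,r_{kl}\,b,\qquad
  (1-s_m)(1-s_p)w=a\,r_{ij}\,c\,\rho_{kl}\,b.
$$
Both equal $a\,\rho_{ij}\,c\,\rho_{kl}\,b$ modulo $tJ$, so $s_p$ and $s_m$ commute.

\item[(iii)] Let $w=a\,v_iv_jv_k\,b$, with $v_i$ in position $p$. Each of
$s_ps_{p+1}s_p$ and $s_{p+1}s_ps_{p+1}$ exchanges every pair of these three letters
once, and so sends $w$ to an element of the form
$$
  a\,(q_{ij}q_{ik}q_{jk}\,v_kv_jv_i+tz)\,b,\qquad z\in F_1.
$$
In both cases the expression in parentheses is obtained from $v_iv_jv_k$ by
subtracting elements of $J$. By \eqref{cancel}, the two values of $z$ agree.
\end{itemize}
Hence the $s_p$ generate a finite group $\Gamma$. Its average
$e=\frac{1}{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma$ fixes $N$ pointwise. It also kills
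the image of $J_d$, because $e(1-s_p)=0$.

Now suppose that $y\in F[t]$ has degree $d-2$ and $ty\in J$. The class of $ty$ in $M$
is both fixed and killed by $e$. So $ty\in tJ$, and $y\in J$. As $d$ was arbitrary, $t$
is not a zero divisor in $\mH$. If $\sigma$ had a nonzero kernel, we could therefore
divide by $t$ repeatedly to get an element of the kernel that is nonzero modulo $t$.
This is impossible, since $\sigma$ is the identity modulo $t$. Lemma~\ref{basis}
completes the proof.
\end{proof}

\section{Quantum Drinfeld Hecke algebras from constant Hochschild 2-cocycles}
\label{cocycles}

A linear map $\mu:R\ot R\to R$ is a {\bf Hochschild 2-cocycle} if
$$
  \mu(x\ot y)z+\mu(xy\ot z)=x\mu(y\ot z)+\mu(x\ot yz)\qquad(x,y,z\in R).
$$
This identity says exactly that $x*y=xy+\mu(x\ot y)t$ is an associative product on
$B=R[t]/(t^2)$. When $\mu$ is constant the product is graded, and
Lemma~\ref{comparison} supplies a homomorphism $\phi:\mH\to(B,*)$.

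\begin{theorem}\label{constant}
Let $\mu$ be a constant Hochschild 2-cocycle on $S_\q(V)\rtimes G$, and set
$\kappa_{ij}=\mu(v_i\ot v_j)-q_{ij}\mu(v_j\ot v_i)$. Then $\mH_{\q,\kappa,t}$ is a
quantum Drinfeld Hecke algebra over $\CC[t]$, and $\mH_{\q,\kappa}$ is a quantum
Drinfeld Hecke algebra.
\end{theorem}

\begin{proof}
In degrees $0$ and $1$, both $\mH$ and $B$ coincide with $R$, and $\phi$ is the
identity. If $z$ has one of these degrees and $tz=0$ in $\mH$, then $tz=0$ in
$B=R\oplus tR$, so $z=0$. Theorem~\ref{low degree} gives the first assertion.

Setting $t=1$ in the bijection $\sigma$ shows that the ordered monomials form a basis
of $\mH_{\q,\kappa}$. Those of length at most $d$ span its $d$th filtered piece, so
$\gr\mH_{\q,\kappa}\cong R$.
\end{proof}

A small change in $\sigma$ recovers the cocycle $\mu$ itself.

\begin{theorem}\label{lifts}
For every constant Hochschild 2-cocycle $\mu$ on $S_\q(V)\rtimes G$, there is a
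deformation over $\CC[t]$ in which $\mu_1=\mu$ and each $\mu_i$ has degree $-2i$.
\end{theorem}

\begin{proof}
For $x\in R$ write $\phi\sigma(x)=x+f(x)t$, and extend the degree $-2$ map $f$
linearly over $\CC[t]$. By Theorem~\ref{constant} and Lemmas~\ref{basis}
and~\ref{unipotent}, $\tau:=\sigma\circ(1-tf)$ is a degree-preserving bijection
$R[t]\to\mH$. Moreover $\phi\tau$ is the quotient map $R[t]\to B$. Pull the product of
$\mH$ back along $\tau$. The result is a graded associative product on $R[t]$ for which
the quotient map to $(B,*)$ is multiplicative, so it begins with $xy+\mu(x\ot y)t$.
\end{proof}

\begin{remark}
When $G$ acts on the quantum exterior algebra
$\Wedge_\q(V)=T(V)/(v_iv_j+q_{ij}v_jv_i)$, constant cocycles are also presented in
\cite{NW} as $G$-invariant cocycles $\alpha:\Wedge^2_\q(V)\to\CC G$ on the quantum
Koszul complex, with $\kappa_{ij}=\alpha(v_i\wedge v_j)$. The proof of
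Theorem~\ref{low degree} covers this formulation directly, since it invokes
\eqref{cancel} only twice.

The first use requires that $r_{ij}\mapsto\kappa_{ij}$ be $G$-equivariant. This is the
invariance of $\alpha$, because the equivariant projection $V\ot V\to\Wedge^2_\q(V)$
sends $r_{ij}$ to $2\,v_i\wedge v_j$. The second use requires the vanishing of the
difference between the two values of $z$ in (iii), namely
$$
  z_{ijk}=\kappa_{ij}v_k+q_{ij}v_j\kappa_{ik}+q_{ij}q_{ik}\kappa_{jk}v_i
     -v_i\kappa_{jk}-q_{jk}\kappa_{ik}v_j-q_{ik}q_{jk}v_k\kappa_{ij}.
$$
For $i<j<k$, the equation $z_{ijk}=0$ is the cocycle condition on $\alpha$. The
remaining cases follow from $z_{ijk}=-q_{ij}z_{jik}=-q_{jk}z_{ikj}$.
\end{remark}

\end{document}
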